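\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{Main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cok}{\mathrm{cok}}

\title{A Formula for the Special Values of Constructible Sheaves\\ over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the compactly supported Weil-\'etale cohomology of a $\Z$-constructible sheaf, taken in Geisser's eh-topology, is finitely generated on every separated scheme of finite type over a finite field, and that it computes the special value of the L-function at $s=0$. Resolution of singularities is not assumed. As applications, we prove Geisser's finite generation and special value conjectures in all weights $n\leq 0$, extend the relations of Ono and Shyr for tori to varieties of any dimension, and determine the Galois module structure of the cohomology of a covering.
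\end{abstract}

\section{Introduction}
Let $k$ be a finite field of characteristic $p$ with $q$ elements, and let $W\simeq\Z$ be the group generated by the geometric Frobenius $\varphi$. By a variety we mean any separated scheme of finite type over $k$ (or over $\bar k$, when we say so). For a variety $X$ we write $\bar X=X\otimes_k\bar k$. Let $\F$ be a $\Z$-constructible \'etale sheaf on $X$, that is, a sheaf which is locally constant with finitely generated stalks on the members of a finite stratification. Its L-function is the product over closed points
\[ L(X,\F,t)=\prod_{x}\det(1-t^{\deg x}\varphi_x\mid \F_{\bar x}\otimes\Q)^{-1},\qquad t=q^{-s}. \]
Following Geisser \cite{Gei06}, we define the arithmetic cohomology with compact support by
\[ H^i_c(X_{ar},\F)=H^i\big(R\Gamma(W,R\Gamma_c(\bar X_{eh},\F))\big). \]
Cup product with a generator $e$ of $H^1(W,\Z)$ makes these groups into a complex, whose cohomology groups we call $E^i(X,\F)$. The order of a finite group $N$ is denoted by $[N]$.

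Put $\ep=1-t$ and $R=\Z[[\ep]]$. This ring is regular and factorial, so a finitely generated torsion $R$-module has a characteristic ideal. We let $\varphi$ act on $R$ as multiplication by $t$, and we set $\mathcal{H}^i=\varprojlim_n H^i_c(X_{ar},\F\otimes R/\ep^n)$.

\begin{Main}
Let $X$ be a variety of dimension $d$ over $k$ and let $\F$ be a $\Z$-constructible sheaf on $X$.
\begin{enumerate}
\item The groups $H^i_c(X_{ar},\F)$ are finitely generated and vanish unless $0\leq i\leq 2d+1$. For every prime $\ell$, including $\ell=p$,
\[ H^i_c(X_{ar},\F)\otimes\Z_\ell\simeq H^i_c(X_{et},\F\otimes^L\Z_\ell). \]
\item The groups $E^i(X,\F)$ are finite. If $\rho=\sum_i(-1)^i\, i\cdot\mathrm{rank}\,H^i_c(X_{ar},\F)$, then
\begin{equation}\label{eqn_main}
\lim_{t\to1}(1-t)^{-\rho}L(X,\F,t)=\pm\prod_i[E^i(X,\F)]^{(-1)^i}.
\end{equation}
\item The $\mathcal{H}^i$ are finitely generated torsion $R$-modules, and $L(X,\F,t)$ generates the fractional ideal $\prod_i\mathrm{char}(\mathcal{H}^i)^{(-1)^i}$ of $R$.
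\end{enumerate}
\end{Main}

Lichtenbaum conjectured that the analytic class number formula is one case of an Euler characteristic formula which holds on all schemes of finite type over $\Z$ \cite{Lic05}, \cite{Lic09}. Tran's formula for the $S$-class number of a torus \cite{Tra16a} was a step towards such a formula for the L-function of a character lattice \cite{Tra16b}. In dimension one the formula is now known for all $\Z$-constructible sheaves, by Geisser and Suzuki \cite{GS22} and A.~Morin \cite{Mor21}, and Clausen \cite{Cla26} has repaired the underlying cohomology theory for number rings. In higher dimension, Lichtenbaum treated the constant sheaf on smooth projective varieties over $k$ \cite{Lic05}. Geisser showed that Lichtenbaum's groups are not finitely generated for general varieties. He introduced the groups above in their place and proved parts 1 and 2 for $\F=\Z$ assuming strong resolution of singularities \cite[Theorem 1.5]{Gei06}; see also the summary in \cite[\S1]{FM12}. Burns and Kakde \cite{BK} obtained an equivariant formula for Galois coverings in terms of Lichtenbaum's groups.

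The Main Theorem removes the assumption of resolution, at the prime $p$ as well, and allows all $\Z$-constructible coefficients. Part 3 describes the whole Taylor expansion at $t=1$ up to a unit of $\Z[[1-t]]$. We prove it with coefficients in an arbitrary order (Theorem \ref{thm_equiv}). These results concern characteristic $p$ only. We prove nothing about schemes of dimension at least two which are flat over $\Z$, nor about values at positive integers.

Geisser avoided the h-topology, and with it de Jong's alterations, because it loses information at $p$ \cite[\S2]{Gei06}. Our starting point is that nothing is lost for a sheaf which comes from the small \'etale site. Such a sheaf satisfies descent along alterations integrally, whatever their degree. The tools are borrowed. The averaging argument is Voevodsky's \cite{Voe96}, and Kelly \cite{Kel17} used traces to dispense with resolution after inverting $p$. Smooth hypercoverings go back to Deligne \cite{Del74} and were combined with alterations by Gillet and Soul\'e \cite{GiS09}. Berkovich \cite{Ber00} had found a rational structure on the weight zero part of \'etale cohomology by analytic methods. Once finite generation is known, the determinants are computed as in \cite{Tat66}, \cite{Gei06} and \cite{BK}.

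Section 2 collects what we need about the two topologies and about L-functions. Section 3 proves descent and finite generation, and section 4 completes the proof of the Main Theorem. Section 5 contains the applications to zeta functions and tori, and section 6 the application to Galois module structure.

\section{Preliminaries}
\subsection{The eh-Topology and the h-Topology}
In this subsection $X$ is a variety over $k$ or $\bar k$, and we work on the category of separated $X$-schemes of finite type. The eh-topology is generated by \'etale coverings and abstract blow-ups. The h-topology is generated by Zariski coverings and proper surjections, and it is finer. So there are morphisms of topoi $X_h\to X_{eh}\to X_{et}$, where $X_{et}$ is the small \'etale topos. We use the same letter for an \'etale sheaf and for its inverse images. The letter $\tau$ stands for eh or h.

For a presheaf $\G$ and a morphism $\Spec V\to X$, put $\G_V=\varinjlim\G(Y)$, where the limit runs over the factorizations $\Spec V\to Y\to X$ with $Y$ in the site.

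\begin{thm}[Gabber--Kelly]\label{thm_points}
The functors $\G\mapsto\G_V$ form a conservative family of fibre functors on $X_{eh}$ when $V$ runs over strictly henselian valuation rings. They do so on $X_h$ when $V$ runs over valuation rings with algebraically closed fraction field.
\end{thm}
\begin{proof}
See \cite[Theorems 2.3 and 2.6]{GK15}.
\end{proof}

For such a $V$ and an \'etale sheaf $\F$, the group $\F_V$ is the stalk of $\F$ at the geometric point defined by the closed point of $\Spec V$.

\begin{lemma}\label{lemma_closed}
Let $i:Z\to X$ be a closed immersion and let $\F$ be an \'etale sheaf on $Z$. Then $R\Gamma(X_\tau,i_*\F)\simeq R\Gamma(Z_\tau,\F)$.
\end{lemma}
\begin{proof}
Let $V$ be as in Theorem \ref{thm_points} and write $Z\times_X\Spec V=\Spec V/I$. If $I\neq V$, then $\sqrt I$ is prime, and $V'=V/\sqrt I$ is a valuation ring of the same kind with the same closed point. A $\tau$-sheaf takes the same value on a scheme and on its reduction. Hence, for a $\tau$-sheaf $\G$ on $Z$, the stalk $(i_*\G)_V$ is $\G_{V'}$ if $I\neq V$ and is zero otherwise. It follows that $i_*$ is exact on $\tau$-sheaves and commutes with inverse image from the \'etale site.
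\end{proof}

Let $f:X''\to X'$ be proper and an isomorphism outside a closed subscheme $Z$ of $X'$. By \cite[Proposition 3.2]{Gei06}, every $\tau$-sheaf $\G$ gives an exact triangle
\begin{equation}\label{seq_blowup}
R\Gamma(X'_\tau,\G)\to R\Gamma(X''_\tau,\G)\oplus R\Gamma(Z_\tau,\G)\to R\Gamma((f^{-1}Z)_\tau,\G).
\end{equation}

\begin{defn}
Let $j:X\to X'$ be an open immersion into a proper variety. For an \'etale sheaf $\F$ on $X$, define $R\Gamma_c(X_\tau,\F)=R\Gamma(X'_\tau,j_!\F)$.
\end{defn}

Two choices of $X'$ are dominated by a third, and $j_!\F$ vanishes on the boundary. So \eqref{seq_blowup} shows that the choice does not matter. By Lemma \ref{lemma_closed}, a closed subvariety $Z$ of $X$ with complement $U$ gives an exact triangle
\begin{equation}\label{seq_excision}
R\Gamma_c(U_\tau,\F)\to R\Gamma_c(X_\tau,\F)\to R\Gamma_c(Z_\tau,\F).
\end{equation}
In particular, for $\F=\Z$ and $\tau=eh$ we recover \cite[Definition 3.3]{Gei06}.

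\subsection{Cohomology of the Weil Group}
Let $M$ be a complex of $W$-modules. Then $C=R\Gamma(W,M)$ is the fibre of $1-\varphi:M\to M$, and there are exact sequences
\begin{equation}\label{seq_weil}
0\to H^{i-1}(M)_W\to H^i(C)\to H^i(M)^W\to0.
\end{equation}
Let $f_i:H^i(M)^W\to H^i(M)_W$ be induced by the identity. Up to sign, cup product with $e$ is the composite $H^i(C)\to H^i(M)^W\to H^i(M)_W\to H^{i+1}(C)$. Therefore the cohomology $E^i$ of the complex $(H^*(C),e)$ lies in an exact sequence
\begin{equation}\label{seq_E}
0\to\cok f_{i-1}\to E^i\to\ker f_i\to0.
\end{equation}
For a variety $X$ over $k$ we write
\[ M(X,\F)=R\Gamma_c(\bar X_{eh},\F),\qquad C(X,\F)=R\Gamma(W,M(X,\F)). \]

\begin{lemma}\label{lemma_torsionE}
The groups $E^i(X,\F)$ are torsion.
\end{lemma}
\begin{proof}
Cohomology commutes with the passage from the finite extensions of $k$ to $\bar k$. So every element of $H^i(M(X,\F))$ is fixed by a power of $\varphi$. Thus $H^i(M(X,\F))\otimes\Q$ is a union of representations of finite cyclic groups, and $f_i\otimes\Q$ is bijective. Now use \eqref{seq_E}.
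\end{proof}

\subsection{L-functions with Coefficients in an Order}
Let $\Lambda$ be an order in a finite-dimensional semisimple $\Q$-algebra $A$ with centre $\mathcal{Z}$. Put $\Lambda_\ell=\Lambda\otimes\Z_\ell$. We call $\F$ a \emph{perfect $\Lambda$-sheaf} if it is a $\Z$-constructible sheaf of left $\Lambda$-modules whose stalks have finite projective dimension. Every $\Z$-constructible sheaf is a perfect $\Z$-sheaf.

The reduced norm $\Nrd$ of an endomorphism of a finitely generated $A$-module $N$ is the element of $\mathcal{Z}$ whose component at an absolutely irreducible right module $S$ is the determinant on $S\otimes_AN$. We define $L(X,\F,t)\in\mathcal{Z}[[t]]$ as in the introduction, with $\Nrd$ in place of $\det$.

\begin{lemma}\label{lemma_nakayama}
Let $B$ be a ring which is complete with respect to a central nonzerodivisor $x$. Let $N$ be a derived $x$-complete complex of $B$-modules such that $N\otimes^L_BB/x$ is perfect. Then $N$ is perfect.
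\end{lemma}
\begin{proof}
Represent the reduction of $N$ by a bounded complex $P$ of finitely generated projective modules with top term $P^b$. By the derived Nakayama lemma, $H^j(N)=0$ for $j>b$. So $H^b(N)\to H^b(P)$ is surjective. Lift $P^b$ to a projective $B$-module $\tilde P^b$, and lift $P^b[-b]\to P$ to a map $\tilde P^b[-b]\to N$. The cone is complete and has a shorter reduction. We conclude by induction, since a complete complex with zero reduction is zero.
\end{proof}

Let $\F$ be a perfect $\Lambda$-sheaf. For every prime $\ell$ put
\[ M_\ell=R\varprojlim_nR\Gamma_c(\bar X_{et},\F\otimes^L\Z/\ell^n). \]
The terms of this limit are perfect over $\Lambda/\ell^n$ \cite[XIV 1.1, XVII 5.2.10]{SGA4}, so $M_\ell$ is perfect over $\Lambda_\ell$. We represent it by a bounded complex of finitely generated projective modules $M_\ell^i$, and $\varphi$ by a chain map. Define
\[ D_\ell(t)=\prod_i\Nrd(1-t\varphi\mid M_\ell^i)^{(-1)^i},\qquad \mathcal{U}_\ell=\Nrd\big(\Lambda_\ell[[\ep]]^{\times}\big). \]
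The ring $\Lambda_\ell[[\ep]]$ is semilocal, so its $K_1$ is generated by units. Hence $\mathcal{U}_\ell$ contains the reduced norm of every automorphism of a finitely generated projective $\Lambda_\ell[[\ep]]$-module. We identify a rational function of $t$ with its Laurent expansion in $\ep=1-t$.

\begin{prop}\label{prop_trace}
The series $L(X,\F,t)$ is a rational function, and $L(X,\F,t)D_\ell(t)\in\mathcal{U}_\ell$ for every prime $\ell$.
\end{prop}
\begin{proof}
For $\ell\neq p$, apply Grothendieck's trace formula to the sheaves $S\otimes_\Lambda\F$, where $S$ is absolutely irreducible over $\bar\Q_\ell$. This gives $L(X,\F,t)D_\ell(t)=1$, and hence rationality.

For $\ell=p$ we use the following theorem of Witte \cite{Wit16}, which extends that of Emerton and Kisin \cite{EK01}. Let $B$ be a finite ring of $p$-power order and let $\G$ be a constructible complex of $B$-modules of finite Tor-dimension on $X$. Then the quotient of the Euler product of $\G$ by $[1-t\varphi\mid R\Gamma_c(\bar X,\G)]^{-1}$, formed in $K_1(B[[t]])$, comes from $K_1(B[t])$.

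Take $B=\Lambda/p^n$ and $\G=\F\otimes^L\Z/p^n$, and let $y_n\in K_1((\Lambda/p^n)[t])$ be such a preimage. Put $u=L(X,\F,t)D_p(t)$. Realize each absolutely irreducible representation $\sigma$ of $A$ over the ring of integers $O$ of a finite extension of $\Q_p$. The $\sigma$-component $u_\sigma\in O[[t]]$ of $u$ satisfies $u_\sigma\equiv\det\sigma(y_n)\bmod p^n$. So $u_\sigma$ is a polynomial modulo every $p^n$ and can be re-expanded in $O[[\ep]]$. Clearing denominators shows that the result is its expansion as a rational function.

The image of $y_n$ in $K_1((\Lambda/p^n)[[\ep]])$ is represented by a unit, which we lift to $z_n\in\Lambda_p[[\ep]]^\times$. This group is compact, so the $z_n$ have a limit point $z$. Then $\det\sigma(z)=u_\sigma$ for all $\sigma$, which says that $u=\Nrd(z)$.
\end{proof}

\section{Descent along Alterations}
\begin{prop}\label{prop_eh_h}
Let $\F$ be an \'etale sheaf on a variety $X$ over $k$ or $\bar k$.
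\begin{enumerate}
\item If $\F$ is torsion, then $R\Gamma(X_{et},\F)\simeq R\Gamma(X_{eh},\F)\simeq R\Gamma(X_h,\F)$.
\item For every $\F$, we have $R\Gamma(X_{eh},\F)\simeq R\Gamma(X_h,\F)$.
\end{enumerate}
\end{prop}
\begin{proof}
1. This is well known; compare \cite[Theorem 3.6]{Gei06}. The complex of presheaves $Y\mapsto R\Gamma(Y_{et},\F)$ is bounded below and satisfies \'etale descent. By proper base change it also satisfies descent for proper surjections \cite[V$^{\mathrm{bis}}$]{SGA4}. So it satisfies $\tau$-descent. Its $\tau$-sheafification is a resolution of $\F$, because \'etale classes of positive degree vanish locally.

2. The kernel and cokernel of $\F\to\F\otimes\Q$ are torsion. By part 1 we may assume that $\F$ is a sheaf of $\Q$-vector spaces.

\textbf{Claim.} Let $Y$ be a normal integral affine scheme of finite type over $X$, and let $Y'$ be its normalization in a finite normal extension of its function field. Then $H^i(Y_h,\F)\to H^i(Y'_h,\F)$ is injective.

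Let $G$ be the automorphism group of the extension. It acts transitively on the geometric fibres of $Y'\to Y$. Hence $Y'\to Y$ and $G\times Y'\to Y'\times_YY'$ are finite surjections, and so they are h-coverings. It follows that the h-sheaf associated with $Y$ is the quotient by $G$ of the one associated with $Y'$. Write $\Q[Y]$ for the free h-sheaf of $\Q$-vector spaces on $Y$. Then $\Q[Y]=\Q[Y']_G$, and averaging over $G$ splits the map $\Q[Y']\to\Q[Y]$. Since $H^i(Y_h,\F)=\mathrm{Ext}^i(\Q[Y],\F)$, the claim follows.

Let $\mathcal{P}^i$ be the presheaf $Y\mapsto H^i(Y_h,\F)$. The higher direct images of $\F$ under $X_h\to X_{eh}$ are the sheaves associated with the $\mathcal{P}^i$. By Theorem \ref{thm_points}, it suffices to show that $\mathcal{P}^0_V=\F_V$ and $\mathcal{P}^i_V=0$ for $i>0$, for every strictly henselian valuation ring $V$ over $X$.

Let $\bar V$ be the integral closure of $V$ in an algebraic closure of its fraction field. It is a valuation ring because $V$ is henselian, so it defines a point of $X_h$. Hence $\mathcal{P}^0_{\bar V}=\F_{\bar V}=\F_V$ and $\mathcal{P}^i_{\bar V}=0$ for $i>0$. Now $V$ is the directed union of normal subrings $B$ of finite type over $X$. The ring $\bar V$ is the directed union of the integral closures of these $B$ in finite normal extensions of their fraction fields. By the claim, $\mathcal{P}^i_V\to\mathcal{P}^i_{\bar V}$ is injective. This settles the case $i>0$. It also settles the case $i=0$, since the composite $\F_V\to\mathcal{P}^0_V\to\mathcal{P}^0_{\bar V}$ is bijective.
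\end{proof}

\begin{cor}\label{cor_descent}
Let $\F$ be an \'etale sheaf on a variety $X$ over $k$.
\begin{enumerate}
\item For every $m\geq1$, we have $M(X,\F)\otimes^L\Z/m\simeq R\Gamma_c(\bar X_{et},\F\otimes^L\Z/m)$ and $C(X,\F)\otimes^L\Z/m\simeq R\Gamma_c(X_{et},\F\otimes^L\Z/m)$.
\item Let $Y_\bullet\to X$ be the \v{C}ech nerve of a proper surjection, or let $X$ be proper and $Y_\bullet\to X$ a proper hypercovering. Then there is a first quadrant spectral sequence
\begin{equation}\label{seq_descent}
H^b_c((Y_a)_{ar},\F)\Rightarrow H^{a+b}_c(X_{ar},\F).
\end{equation}
\end{enumerate}
\end{cor}
\begin{proof}
The first isomorphism of part 1 is Proposition \ref{prop_eh_h}(1). The second follows because $W$ and $\mathrm{Gal}(\bar k/k)$ have the same cohomology on torsion discrete Galois modules.

By Proposition \ref{prop_eh_h}(2) we may prove part 2 in the h-topology. If $X$ is proper, it is the descent spectral sequence, which is $W$-equivariant because $Y_\bullet$ is defined over $k$. For a proper surjection $Y\to X$, choose a compactification $j:X\to X'$ with dense image and a proper surjection $Y'\to X'$ in which $Y$ is the preimage of $X$. The \v{C}ech nerve of $Y'\to X'$ compactifies that of $Y\to X$, and we apply descent to $j_!\F$.
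\end{proof}

\begin{prop}\label{prop_smooth}
Let $Y$ be a smooth variety over $\bar k$. Then $R\Gamma(Y_{et},\Z)\simeq R\Gamma(Y_h,\Z)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop_eh_h}(1) it is enough to treat the sheaf $\Q$. Since $Y$ is normal, $H^i(Y_{et},\Q)=0$ for $i>0$ \cite[2.1]{Den88}. Since h-coverings are topological quotient maps, $H^0(Y_h,\Q)$ is the group of locally constant functions. It remains to show that $H^i(Y_h,\Q)=0$ for $i>0$. We do this for all smooth $Y$ at once, by induction on $i$.

Let $\alpha\in H^i(Y_h,\Q)$ and choose an h-covering $Y_0\to Y$ on which $\alpha$ vanishes. By de Jong's theorem \cite[Theorem 4.1]{dJ96} we may take $Y_0$ smooth. It is defined over a finite field. Using de Jong's theorem in the construction of \cite[6.2.5]{Del74}, extend it over that field to an h-hypercovering $Y_\bullet$ with smooth terms. In the spectral sequence $H^b((Y_a)_h,\Q)\Rightarrow H^{a+b}(Y_h,\Q)$, the rows $0<b<i$ vanish by induction, and $\alpha$ is zero on $Y_0$. So $\alpha$ comes from
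\[ N=H^i\big(a\mapsto\Q^{\pi_0(Y_a)}\big). \]

We show that $N=0$. Choose $\ell\neq p$. Proposition \ref{prop_eh_h}(1) gives a Frobenius equivariant spectral sequence
\[ E_1^{a,b}=H^b((Y_a)_{et},\Q_\ell)\Rightarrow H^{a+b}(Y_{et},\Q_\ell), \]
in which $E_2^{i,0}=N\otimes\Q_\ell$ has weight $0$. The $b$-th cohomology group of a smooth variety has weights $\geq b$ \cite[3.3.5]{Del80}. So the differentials arriving at $E_r^{i,0}$ vanish for $r\geq2$, and $E_2^{i,0}$ embeds in $H^i(Y_{et},\Q_\ell)$. The latter has weights $\geq i>0$. Hence $N=0$.
\end{proof}

\begin{thm}\label{thm_fg}
For every variety $X$ over $k$ and every $\Z$-constructible sheaf $\F$ on $X$, the groups $H^i_c(X_{ar},\F)$ are finitely generated.
\end{thm}
\begin{proof}
Suppose first that $X$ is smooth and projective and $\F=\Z$. By Propositions \ref{prop_eh_h} and \ref{prop_smooth}, our groups are the cohomology groups of $R\Gamma(W,R\Gamma(\bar X_{et},\Z))$. These are finitely generated by Lichtenbaum's theorem \cite[Theorem 3.2]{Lic05}.

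Next suppose that $X$ is proper and $\F=\Z$. By de Jong's theorem, $X$ has a proper hypercovering whose terms are smooth and projective over $k$. Only finitely many terms of \eqref{seq_descent} contribute to a given degree, so the groups of $X$ are finitely generated. Applying \eqref{seq_excision} to a compactification, we obtain the theorem for $\F=\Z$ on every variety. A free resolution then gives it for every constant sheaf with finitely generated stalk.

In general we use noetherian induction and assume that $X$ is reduced. There is a nonempty smooth connected open subvariety $U$ on which $\F$ is locally constant. By \eqref{seq_excision} it suffices to treat $U$. As $U$ is normal and the stalks are finitely generated, $\F$ becomes constant on a finite \'etale covering $U'\to U$. Then $\F$ is constant on every term of the \v{C}ech nerve of $U'\to U$, and \eqref{seq_descent} reduces us to the previous case.
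\end{proof}

\section{Proof of the Main Theorem}
Let $\F$ be a perfect $\Lambda$-sheaf on a variety $X$ of dimension $d$. We abbreviate $M=M(X,\F)$ and $C=C(X,\F)$. By Corollary \ref{cor_descent}(1), $M_\ell$ is the derived $\ell$-adic completion of $M$.

\begin{lemma}\label{lemma_perfect}
The complex $C$ is perfect over $\Lambda$, and $H^i(C)=0$ unless $0\leq i\leq2d+1$. For every prime $\ell$,
\begin{equation}\label{eqn_ladic}
C\otimes\Z_\ell\simeq R\Gamma(W,M_\ell)\simeq R\Gamma_c(X_{et},\F\otimes^L\Z_\ell).
\end{equation}
\end{lemma}
\begin{proof}
Clearly $H^i(C)=0$ for $i<0$. The group $H^i(C)/\ell$ embeds in $H^i_c(X_{et},\F\otimes^L\Z/\ell)$, which vanishes for $i>2d+1$. This holds for all $\ell$, so $H^i(C)=0$ for $i>2d+1$ by Theorem \ref{thm_fg}. The same theorem shows that $C\otimes\Z_\ell$ is the derived completion of $C$, which gives \eqref{eqn_ladic}.

In particular $C\otimes\Z_\ell$ is perfect over $\Lambda_\ell$. Moreover $\Lambda_\ell$ is hereditary for almost all $\ell$. So a sufficiently distant syzygy in a resolution of $C$ by finitely generated projective modules is projective at every $\ell$, and is therefore projective.
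\end{proof}

Let $\tilde C$ be the fibre of $1-t\varphi$ on $M[[\ep]]$. It is derived $\ep$-complete, and its reduction modulo $\ep$ is $C$. By Lemmas \ref{lemma_nakayama} and \ref{lemma_perfect}, it is perfect over $\Lambda[[\ep]]$. We represent it by a bounded complex with terms $P^i[[\ep]]$ and differential $\partial$, where the $P^i$ are finitely generated projective $\Lambda$-modules. Completing at $\ell$, we get a homotopy equivalence over $\Lambda_\ell[[\ep]]$
\begin{equation}\label{eqn_homotopy}
(P\otimes\Z_\ell)[[\ep]]\ \simeq\ \mathrm{fibre}\big(1-t\varphi:M_\ell[[\ep]]\to M_\ell[[\ep]]\big).
\end{equation}

The map $1-t\varphi$ is invertible over $\Q_\ell((\ep))$. Hence $\tilde C$ becomes acyclic over the semisimple ring $A((\ep))$. Choose a contraction $\eta$ there. Writing $P^{ev}$ and $P^{od}$ for the sums of the even and the odd terms, we obtain an isomorphism
\[ \theta=\partial+\eta:P^{ev}\otimes\Q((\ep))\to P^{od}\otimes\Q((\ep)). \]
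By \eqref{eqn_homotopy}, the class of $C\otimes\Z_\ell$ in $K_0(\Lambda_\ell)$ is zero. So the Krull--Schmidt theorem provides an isomorphism $\iota_\ell:P^{ev}\otimes\Z_\ell\to P^{od}\otimes\Z_\ell$. We put $\Delta_\ell=\Nrd(\iota_\ell^{-1}\theta)$.

\begin{thm}\label{thm_equiv}
For every perfect $\Lambda$-sheaf $\F$ and every prime $\ell$, we have $L(X,\F,t)\,\Delta_\ell\in\mathcal{U}_\ell$.
\end{thm}
\begin{proof}
The coset $\Delta_\ell\,\mathcal{U}_\ell$ is the reduced norm of the Whitehead torsion of the left side of \eqref{eqn_homotopy}. By the standard properties of torsion \cite{Mil66}, it depends only on the homotopy type of that complex over $\Lambda_\ell[[\ep]]$, and it is multiplicative in short exact sequences. The right side of \eqref{eqn_homotopy} has a filtration whose quotients are the complexes
\[ M_\ell^i[[\ep]]\xrightarrow{\ \pm(1-t\varphi)\ }M_\ell^i[[\ep]] \]
in degrees $i$ and $i+1$. Such a quotient contributes $\Nrd(1-t\varphi\mid M_\ell^i)^{(-1)^i}$. Thus $\Delta_\ell\in D_\ell(t)\,\mathcal{U}_\ell$, and Proposition \ref{prop_trace} finishes the proof.
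\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\Lambda=\Z$. Part 1 is Theorem \ref{thm_fg} together with Lemma \ref{lemma_perfect}.

We turn to part 2. The groups $E^i=E^i(X,\F)$ are finitely generated, so they are finite by Lemma \ref{lemma_torsionE}. Fix a prime $\ell$. The isomorphism \eqref{eqn_ladic} is induced by the map of $W$-complexes $M\to M_\ell$, so it respects $e$. Hence \eqref{seq_E} for $M_\ell$ computes $E^i\otimes\Z_\ell$. It shows that the maps $f_i:H^i(M_\ell)^W\to H^i(M_\ell)_W$ have finite kernel and cokernel. By \cite[Lemma z.4]{Tat66}, $\varphi$ is then semisimple at the eigenvalue $1$ on $H^i(M_\ell)\otimes\Q_\ell$, and
\[ \frac{[\ker f_i]}{[\cok f_i]}=\Big|\prod_{\alpha\neq1}(1-\alpha)\Big|_\ell, \]
where $\alpha$ runs over the eigenvalues of $\varphi$ on this space.

Let $m_i$ be the multiplicity of the eigenvalue $1$. By \eqref{seq_weil}, $H^i(C)$ has rank $m_i+m_{i-1}$. So $\rho=\sum_i(-1)^{i+1}m_i$, which is the order of $D_\ell(t)^{-1}$ at $t=1$. Let $D_\ell^*$ and $L^*$ be the leading coefficients of $D_\ell(t)$ and $L(X,\F,t)$ in $\ep$. By Proposition \ref{prop_trace}, $L(X,\F,t)$ has order $\rho$ and $L^*D_\ell^*\in\Z_\ell^\times$. Therefore
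\[ \prod_i[E^i\otimes\Z_\ell]^{(-1)^i}=\prod_i\Big(\frac{[\ker f_i]}{[\cok f_i]}\Big)^{(-1)^i}=|D_\ell^*|_\ell=|L^*|_\ell^{-1}. \]
Since $L^*$ is rational, the product over all $\ell$ gives \eqref{eqn_main}.

It remains to prove part 3. The reduction of $\tilde C$ modulo $\ep^n$ computes the groups $H^i_c(X_{ar},\F\otimes R/\ep^n)$. As $\tilde C$ is perfect over the complete noetherian ring $R$, we get $\mathcal{H}^i=H^i(\tilde C)$. These modules are finitely generated, and they are torsion because $\tilde C$ is acyclic over $\Q((\ep))$.

The $P^i$ are now free, so a single isomorphism $\iota:P^{ev}\to P^{od}$ serves for all $\ell$. We may also choose $\eta$ over the fraction field of $R$. Then $\Delta=\det(\iota^{-1}\theta)$ generates $\prod_i\mathrm{char}(\mathcal{H}^i)^{(-1)^{i+1}}$, as one sees by localizing at the primes of height one. By Theorem \ref{thm_equiv}, the series $L(X,\F,t)\Delta\in\Q((\ep))$ lies in $\Z_\ell[[\ep]]^\times$ for every $\ell$. So it lies in $R^\times$.
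\end{proof}

\section{Special Value Formulas for Zeta Functions and Tori}
We write $\chi(X,\F)$ for the product $\prod_i[E^i(X,\F)]^{(-1)^i}$. Geisser sets $\Z(0)=\Z$, and $\Z(n)=\varinjlim_{p\nmid N}\mu_N^{\otimes n}[-1]$ for $n<0$. The following corollary is \cite[Conjectures 1.3 and 1.4]{Gei06} for $n\leq0$. Its essential case is $n=0$.

\begin{cor}\label{cor_geisser}
Let $X$ be a variety over $k$ and let $n\leq0$. The groups $H^i_c(X_{ar},\Z(n))$ are finitely generated, vanish for almost all $i$, and become $H^i_c(X_{et},\Z_\ell(n))$ after tensoring with $\Z_\ell$ for $\ell\neq p$. If $\rho_n=\sum_i(-1)^i\,i\cdot\mathrm{rank}\,H^i_c(X_{ar},\Z(n))$, then
\[ \lim_{s\to n}(1-q^{n-s})^{-\rho_n}\zeta(X,s) \]
is, up to sign, the Euler characteristic of the complex $(H^*_c(X_{ar},\Z(n)),e)$.
\end{cor}
\begin{proof}
For $n=0$ this is the Main Theorem with $\F=\Z$. For $n=-m<0$, apply the Main Theorem to $Y=X\times\mathbb{A}^m$, whose zeta function is $\zeta(X,s-m)$. For $\ell\neq p$, the Frobenius eigenvalues on $H^*_c(\bar Y,\Q_\ell)$ are $q^m$ times algebraic integers \cite[XXI 5.2.2]{SGA7}, so none of them is $1$. Hence $C(Y,\Z)$ has finite cohomology. By Corollary \ref{cor_descent}(1),
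\[ C(Y,\Z)\simeq R\Gamma_c(Y_{et},\Q/\Z)[-1]\simeq R\Gamma_c(X_{ar},\Z(n))[-2m]. \]
The second isomorphism holds because $R\Gamma_c(\mathbb{A}^1_{\bar k},\Z/N)$ is $\mu_N^{\otimes-1}[-2]$ when $p\nmid N$, and is zero when $N$ is a power of $p$. The assertions follow.
\end{proof}

The groups $H^i_c(X_{ar},\F)$ agree with Lichtenbaum's in every case where his have the expected finiteness.

\begin{prop}
Let $j:X\to X'$ be a compactification and put $C'=R\Gamma(W,R\Gamma(\bar X'_{et},j_!\F))$. All cohomology groups of $C'$ are finitely generated if and only if $C'\to C(X,\F)$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
By Corollary \ref{cor_descent}(1), the cone of this map has uniquely divisible cohomology. If $C'$ has finitely generated cohomology, then so does the cone by Theorem \ref{thm_fg}, and the cone is zero. The converse is Theorem \ref{thm_fg}.
\end{proof}

Now let $X$ be normal and connected, with function field $K$ and generic point $g:\Spec K\to X$. Let $T$ be a torus over $K$ with character group $\hat T$. The sheaf $g_*\hat T$ is $\Z$-constructible, and its L-function is the Artin L-function $L(\hat T,s)$ on $X$. We put $\chi(T)=\chi(X,g_*\hat T)$. For a curve, the next corollary is the function field form of \cite[Theorem 1.1]{Tra16a} and of the relations of Shyr \cite{Shy77} and Ono \cite{Ono87}.

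\begin{cor}
Let $X$ be normal and connected, of any dimension.
\begin{enumerate}
\item The leading coefficient of $L(\hat T,s)$ at $s=0$ is $\pm\chi(T)(\log q)^\rho$, where $\rho$ is as in the Main Theorem.
\item If $T$ and $T'$ are isogenous, then $\chi(T)=\chi(T')$.
\item Let $K'/K$ be finite and separable, and let $Y$ be the normalization of $X$ in $K'$. If $T$ is $R^{(1)}_{K'/K}\mathbb{G}_m$ or $R_{K'/K}\mathbb{G}_m/\mathbb{G}_m$, then $\chi(T)=\chi(Y,\Z)/\chi(X,\Z)$.
\end{enumerate}
\end{cor}
\begin{proof}
Part 1 is \eqref{eqn_main}. Each stalk of $g_*\hat T\otimes\Q$ is the space of invariants of a finite group in $\hat T\otimes\Q$. So $L(\hat T,s)$ depends only on $\hat T\otimes\Q$ and is multiplicative in it. This gives part 2. In part 3, $(\hat T\otimes\Q)\oplus\Q$ is the permutation representation of $K'/K$, so $L(\hat T,s)=\zeta(Y,s)/\zeta(X,s)$. Now apply \eqref{eqn_main} to all three functions.
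\end{proof}

\section{A Formula for the Galois Module Structure}
Let $\F$ be a perfect $\Lambda$-sheaf. Let $L^*\in\mathcal{Z}^\times$ be the leading coefficient of $L(X,\F,t)$ in $\ep$, taken separately in each simple factor of $\mathcal{Z}$. Let $J$ be the group of finite ideles of $\mathcal{Z}$. We recall Fr\"ohlich's description of the locally free class group \cite[\S49]{CR87}:
\begin{equation}\label{eqn_frohlich}
Cl(\Lambda)\simeq J\Big/\Nrd(A^\times)\prod_\ell\Nrd(\Lambda_\ell^\times).
\end{equation}
By the theorem of Hasse, Schilling and Maass, $\Nrd(A^\times)$ consists of the elements of $\mathcal{Z}^\times$ which are positive at the real places where $A$ ramifies. The result below extends to all varieties the description of Galois structure in \cite{BK}, which contains the function field case of Chinburg's $\Omega(3)$-conjecture.

\begin{thm}\label{thm_class}
The class of $C(X,\F)$ in $K_0(\Lambda)$ lies in $Cl(\Lambda)$ and is represented in \eqref{eqn_frohlich} by the principal idele $L^*$. In particular it has order at most two, and it depends only on the signs of $L^*$ at the real places where $A$ ramifies.
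\end{thm}
\begin{proof}
We keep the notation of section 4. The class is $[P^{ev}]-[P^{od}]$, and it lies in $Cl(\Lambda)$ because the $\iota_\ell$ exist. Choose an isomorphism of $A$-modules $\gamma:P^{ev}\otimes\Q\to P^{od}\otimes\Q$. Up to inversion, the class is represented by the idele $(\Nrd(\iota_\ell^{-1}\gamma))_\ell$. We have
\[ \Nrd(\iota_\ell^{-1}\gamma)=\Delta_\ell\cdot\Nrd(\gamma^{-1}\theta)^{-1}. \]

Take leading coefficients on the right. By Theorem \ref{thm_equiv}, that of $\Delta_\ell$ lies in $(L^*)^{-1}\Nrd(\Lambda_\ell^\times)$. That of $\Nrd(\gamma^{-1}\theta)$ does not depend on $\ell$, and it lies in $\Nrd(A^\times)$. Indeed, each simple factor of $A$ is a matrix algebra over a division algebra $D$. Row reduction over the division ring $D((\ep))$ writes the corresponding component as the reduced norm of a single Laurent series, whose leading coefficient is in $D^\times$.

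So the class is represented by $(L^*)^{\pm1}$. Every square in $\mathcal{Z}^\times$ belongs to $\Nrd(A^\times)$, so the exponent is immaterial and the remaining assertions follow.
\end{proof}

Let $\pi:Y\to X$ be a finite \'etale Galois covering with group $G$. Then $\pi_*\Z$ is a perfect $\Z[G]$-sheaf, and the components of its L-function are the Artin L-functions of the covering. The natural map $C(X,\pi_*\Z)\to C(Y,\Z)$ is a quasi-isomorphism. This follows from \eqref{seq_descent} for the \v{C}ech nerve of $\pi$, over whose terms the covering splits.

\begin{cor}
Suppose that the leading coefficient in $1-t$ of the Artin L-function of every irreducible symplectic character of $G$ is positive. Then $C(Y,\Z)$ is quasi-isomorphic to a bounded complex of finitely generated free $\Z[G]$-modules. This applies to every covering whose group is abelian, of odd order, or symmetric.
\end{cor}
\begin{proof}
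The real places where $\Q[G]$ ramifies correspond to the irreducible symplectic characters, and the groups listed have none. So the class of $C(Y,\Z)$ in $K_0(\Z[G])$ vanishes by Theorem \ref{thm_class}. A perfect complex with trivial class is represented by a bounded complex of finitely generated free modules.
\end{proof}

\end{document}
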